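# Löb Induction Makes Affine Bunched Logic Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The base logic of Iris extends the affine logic of bunched implications (BI) with modalities for persistence, updates and step-indexing. Affine BI is decidable, and so is intuitionistic logic with a Löb modality. We show that provability from the propositional rules of Iris is undecidable, already for formulas built from the magic wand, persistence and the later modality. The proof uses Löb induction to enforce zero tests in the presence of weakening. A second reduction shows that validity in the standard models is not recursively enumerable, so no effective system of rules is complete for them.

We also give a cut-free sequent calculus and a decision procedure for a core of the logic, which retains the laws of persistence and updates. As a result, a choice among the three modalities gives a decidable fragment exactly when it omits later.

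## 1 Introduction

The logic of bunched implications [19] adds to intuitionistic logic a separating conjunction $*$ and its adjoint, the magic wand, which we write $\multimap$. The logic is *affine* when resources may be discarded, that is, when $\varphi*\psi\vdash\varphi$.

Affine BI is the propositional basis of the separation logic Iris [11]. We consider three modalities of Iris. *Persistence* $\Box$ marks reusable assumptions, the *update* $\Rrightarrow$ describes changes of resources, and *later* $\triangleright$ guards recursion [18]. The characteristic principle for later is Löb induction:

$$\frac{\Box\triangleright\varphi\vdash\varphi}{\vdash\varphi}.$$

Iris also lets later distribute over other connectives. The two distribution laws that matter here are

$$\triangleright(\varphi*\psi)\vdash\triangleright\varphi*\triangleright\psi,\qquad \triangleright(\varphi\vee\psi)\vdash\triangleright\varphi\vee\triangleright\psi.$$

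**Why study the decision problem?** Frumin [8] gave a modular semantic proof of cut elimination for BI and several extensions, including affine BI. He noted that no sequent calculus was known for the persistence modality, and proposed the modalities of separation logic as future work. A main purpose of such calculi is proof search, so one wants to know whether the search can be made to terminate.

For BI itself it cannot, as Galatos, Jipsen, Knudstorp and Ramanayake recently proved [10]. Their result does not extend to the affine case. Affine BI is decidable [9], as are affine logic with exponentials [12] and intuitionistic logic with a Löb modality [6, 21]. Each ingredient of Iris is therefore decidable when taken separately.

**The answer.** Let $\mathsf{Iris}$ be the logic given by the propositional rules for these three modalities. Let $\mathsf{Core}$ be the subsystem that keeps the rules for $\Box$ and $\Rrightarrow$, but only the rules that make $\triangleright$ an applicative modality. We write $\mathsf{L\ddot ob}$ for Löb induction and $\mathsf{Dist}$ for the two distribution laws. Section 4 has the precise definitions.

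**Main theorem.**

1. $\mathsf{Core}+\mathsf{L\ddot ob}$ and $\mathsf{Iris}$ are $\Sigma^0_1$-complete, as is every recursively enumerable logic between them. This holds already for formulas built from $\multimap$, $\Box$ and $\triangleright$.
2. $\mathsf{Core}+\mathsf{Dist}$ is undecidable. The formulas valid in the standard step-indexed models are not recursively enumerable.
3. $\mathsf{Core}$ has a cut-free sequent calculus and the finite model property, and is decidable.
4. For a set of modalities among $\Box,\Rrightarrow,\triangleright$, the corresponding fragment of $\mathsf{Iris}$ is decidable if and only if the set omits $\triangleright$.

The first item does not use distribution. It therefore covers Transfinite Iris [22], which keeps Löb induction but gives up distribution of later over $*$.

### 1.1 Contributions and outline

Section 2 explains the idea of the first reduction. Sections 3 and 4 give the calculus and the algebraic semantics. Section 5 proves cut elimination and decidability for $\mathsf{Core}$ with a single model construction.

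Section 6 adds Löb induction and proves undecidability. It also shows that Büchi emptiness is undecidable for branching vector addition systems. Section 7 treats the distribution laws and the standard models. Related work and open questions follow in Sections 8 and 9. The proofs have not been mechanized.

## 2 Counting with Löb induction

This section is informal. A counter with value $m$ is naturally represented by $m$ copies of an atom, which we call tokens. Increments and decrements are then easy to express. Zero tests are the obstacle: under weakening, anything provable without tokens is also provable with them.

Suppose instead that the prover starts with a budget of $N$ tokens, and that the machine only moves tokens between its counters and a pool. A counter is zero exactly when all $N$ tokens are elsewhere. That is a monotone condition, but a fixed formula cannot mention the number $N$, which the prover chooses.

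Löb induction removes the need to mention it. The prover sets out to show that $N$ tokens suffice for an accepting run, and the induction hypothesis says that $N$ tokens suffice *later*. To claim that a counter is zero, the prover may make one copy of every token outside that counter. It must then split its resources, giving one part to the induction hypothesis and continuing the run with the other.

If the claim is true, both parts receive $N$ tokens. If it is false, some part has to manage with less. Induction on the budget then shows that false claims never help. In the countermodel the step index plays the role of the budget, and the formula fails at index $\omega$.

## 3 Sequent calculus for the core logic

Formulas are built from atoms with $\top,\bot,\wedge,\vee,\to,*,\multimap,\Box,\Rrightarrow,\triangleright$. Since the logic is affine, $\top$ is also the unit of $*$. We write the multiplicative comma of BI as a dot, so that *bunches* are given by

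$$X,Y::=\varphi\mid\varnothing\mid X\cdot Y\mid X;Y.$$

The congruence $\equiv$ makes both constructors commutative monoid operations with unit $\varnothing$. A *context* $\Gamma(-)$ is a bunch with one hole.

We use two operations on bunches.

- Put $\varphi^\circ=\varphi$ if $\varphi$ begins with $\Box$, and $\varphi^\circ=\Box\varphi$ otherwise. The bunch $X^\circ$ is obtained by applying this to every formula leaf of $X$.
- Write $X\searrow Y$ if $Y$ arises from $X$ by replacing some leaves $\triangleright\varphi$ by $\varphi$, and some leaves $\Box\triangleright\varphi$ by $\varphi^\circ$. No replacement need be made.

Inspection of the leaves gives $X^{\circ\circ}=X^\circ$, and shows that $X\searrow Y$ implies $X^\circ\searrow Y^\circ$.

A *test* $t$ is a map from bunches to sequents of one of the two forms

$$t[X]=(\Gamma(X)\vdash\chi)\qquad\text{or}\qquad t[X]=(\Gamma(X^\circ)\vdash\chi).$$

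If $t$ is a test, then so are $X\mapsto t[\Gamma'(X)]$ and $X\mapsto t[X^\circ]$. Tests of the second form allow left rules to act underneath persistence.

**Left rules.** For every test $t$ and every row of the table, infer $t[Z]$ from the sequents $t[Z_i]$ and the side premise.

| $Z$ | the bunches $Z_i$ | side premise or condition |
|---|---|---|
| $X$ | $X'$ | $X\equiv X'$ |
| $X$ | $\varnothing$ | |
| $X$ | $X;X$ | |
| $X^\circ;Y$ | $X^\circ\cdot Y$ | |
| $\bot$ | none | |
| $\varphi\vee\psi$ | $\varphi$ and $\psi$ | |
| $\varphi\wedge\psi$ | $\varphi;\psi$ | |
| $\varphi*\psi$ | $\varphi\cdot\psi$ | |
| $\Box\varphi$ | $\varphi$ | |
| $X;(\varphi\to\psi)$ | $\psi$ | $X\vdash\varphi$ |
| $X\cdot(\varphi\multimap\psi)$ | $\psi$ | $X\vdash\varphi$ |

**Remaining rules.** The axioms are $a\vdash a$ for atoms $a$, and $\varnothing\vdash\top$. The other rules are

$$\frac{X\vdash\varphi\quad Y\vdash\psi}{X;Y\vdash\varphi\wedge\psi}\qquad
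\frac{X\vdash\varphi\quad Y\vdash\psi}{X\cdot Y\vdash\varphi*\psi}\qquad
\frac{X\vdash\varphi_i}{X\vdash\varphi_1\vee\varphi_2}$$

$$\frac{X;\varphi\vdash\psi}{X\vdash\varphi\to\psi}\qquad
\frac{X\cdot\varphi\vdash\psi}{X\vdash\varphi\multimap\psi}\qquad
\frac{X^\circ\vdash\varphi}{X^\circ\vdash\Box\varphi}\qquad
\frac{Y\vdash\varphi}{X\vdash\triangleright\varphi}\;(X\searrow Y)$$

$$\frac{X\vdash\varphi}{X\vdash{\Rrightarrow}\varphi}\qquad
\frac{\varphi\cdot Y\vdash{\Rrightarrow}\psi}{({\Rrightarrow}\varphi)\cdot Y\vdash{\Rrightarrow}\psi}\qquad
\frac{X\vdash\varphi\quad t[\varphi]}{t[X]}\;(\text{cut}).$$

## 4 Algebraic semantics

**Definition 4.1.** A *core algebra* is a Heyting algebra with a commutative monoid operation $*$ whose unit is $\top$, a residual $\multimap$ of $*$, and monotone operations $\Box,\Rrightarrow,\triangleright$ satisfying:

- **(P)** $\Box x\le x$, $\ \Box x\le\Box\Box x$, $\ \Box\top=\top$, $\ \Box x\wedge\Box y\le\Box(x\wedge y)$, $\ \Box(x\vee y)\le\Box x\vee\Box y$, $\ \Box x\wedge y\le\Box x*y$.
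- **(U)** $x\le{\Rrightarrow}x$, $\ {\Rrightarrow}{\Rrightarrow}x\le{\Rrightarrow}x$, $\ ({\Rrightarrow}x)*y\le{\Rrightarrow}(x*y)$.
- **(N)** $x\le\triangleright x$, $\ \triangleright x\wedge\triangleright y\le\triangleright(x\wedge y)$, $\ \triangleright x*\triangleright y\le\triangleright(x*y)$, $\ \Box\triangleright x\le\triangleright\Box x$.

The two extensions are given by the following laws.

- **(Löb)** $\Box(\Box\triangleright x\to x)\le x$.
- **(Dist)** $\triangleright(x*y)\le\triangleright x*\triangleright y$ and $\triangleright(x\vee y)\le\triangleright x\vee\triangleright y$.

An *Iris algebra* is a core algebra satisfying (Dist) and

$$(\triangleright x\to x)\le x,\qquad \triangleright\Box x\le\Box\triangleright x,\qquad \triangleright x\le\triangleright\bot\vee(\triangleright\bot\to x).$$

These are the propositional laws for the three modalities in [11]. We leave out quantifiers, ownership assertions and the plainness modality.

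A formula is *valid* in an algebra if it has value $\top$ under every valuation. The logics $\mathsf{Core}$, $\mathsf{Core}+\mathsf{L\ddot ob}$, $\mathsf{Core}+\mathsf{Dist}$ and $\mathsf{Iris}$ consist of the formulas valid in the respective classes. Each class is a finitely axiomatized variety, so each logic is recursively enumerable.

We write $x^n$ for a power under $*$. In a core algebra, $\Box x*y=\Box x\wedge y$, and hence $\Box x*\Box x=\Box x$. Also $\Box(x*y)=\Box x*\Box y$, because

$$\Box(x*y)\le\Box x\wedge\Box y=\Box(\Box x\wedge\Box y)=\Box(\Box x*\Box y)\le\Box(x*y).$$

Bunches are interpreted by reading $\cdot$ as $*$, the semicolon as $\wedge$, and $\varnothing$ as $\top$.

**Proposition 4.2 (Soundness).** If $X\vdash\chi$ is derivable, then $X\le\chi$ holds in every core algebra.

*Proof.* The value of $X^\circ$ is $\Box X$. The antecedent of $t[X]$ is therefore a function of the value of $X$ that preserves finite joins, including the empty join. Each row of the table satisfies $Z\le\bigvee_iZ_i$, given its side premise. This justifies the left rules, and monotonicity justifies cut. By (N), $X\searrow Y$ implies $X\le\triangleright Y$. The other rules follow directly from (P), (U) and residuation. ∎

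### 4.1 Hypotheses

For a finite set $H=\{\lambda_i\le\rho_i\}_{i\le m}$ of inequalities between formulas, put

$$[H]\varphi=\Box(\lambda_1\multimap\rho_1)\multimap\cdots\multimap\Box(\lambda_m\multimap\rho_m)\multimap\varphi.$$

Under a valuation that satisfies $H$, the formulas $[H]\varphi$ and $\varphi$ have the same value.

**Lemma 4.3 (Deduction).** If $H$ entails $\psi\le\varphi$ in a variety of core algebras, then $\psi\le[H]\varphi$ holds in that variety.

*Proof.* Fix a valuation, and let $h$ be the product of the elements $\Box(\lambda_i\multimap\rho_i)$. Then $h=\Box h$. Define $x\sim y$ by $h*x=h*y$.

We check that $\sim$ is a congruence. Since $h*x=h\wedge x$, it respects the Heyting operations. It clearly respects $*$. It respects $\multimap$ because $h*(x\multimap y)=h*((h*x)\multimap(h*y))$. Each modality $O$ satisfies $h*Ox\le O(h*x)$, and so $h*Ox=h*O(h*x)$.

In the quotient $h=\top$, so $H$ holds there, and hence so does $\psi\le\varphi$. This means that $h*\psi\le\varphi$. ∎

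Every Iris algebra satisfies (Löb). To see this, take the quotient above for $h=\Box(\Box\triangleright x\to x)$. In it $\Box\triangleright x\le x$, and so $\triangleright\Box x\le\Box\triangleright x\le\Box x$. The first law of Iris algebras then gives $\Box x=\top$ in the quotient, which yields $h\le x$.

### 4.2 Step-indexed algebras

For $\kappa\in\{\omega,\omega+1\}$ and $d\in\mathbb N$, let $\mathcal A(\kappa,d)$ consist of the subsets of $\kappa\times\mathbb N^d$ that are downward closed in the first coordinate and upward closed in the second. Meets and joins are intersections and unions. Put

$$\beg{aligned}$$

$$U*V=\{(\alpha,u+w)\mid(\alpha,u)\in U,\ (\alpha,w)\in V\},$$

$$\Box U=\{(\alpha,v)\mid(\alpha,0)\in U\},\qquad {\Rrightarrow}U=\{(\alpha,v)\mid\exists u.\ (\alpha,u)\in U\},$$

$$\triangleright U=\{(\alpha,v)\mid\forall\beta<\alpha.\ (\beta,v)\in U\}.$$

Both implications exist, because $\cap$ and $*$ preserve unions. For $\kappa=\omega$ this is the standard Iris model over the resource algebra $(\mathbb N^d,+)$.

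**Lemma 4.4.** $\mathcal A(\kappa,d)$ is an Iris algebra.

*Proof.* The law $(\triangleright U\to U)\subseteq U$ follows by induction on the index. The remaining laws are immediate from the definitions, except for (Dist) at index $\omega$.

Suppose $(\omega,v)\in\triangleright(U*V)$. For each $n$, some decomposition $v=u+w$ has $(n,u)\in U$ and $(n,w)\in V$. There are finitely many decompositions of $v$. One of them works for arbitrarily large $n$, and hence for all $n$. The argument for $\vee$ is the same. ∎

An atom $a$ is *interpreted as a token* if it is assigned a coordinate and denotes $\{(\alpha,v)\mid v(a)\ge1\}$. We identify a product $\mu$ of tokens with its vector. Then

$$(\alpha,v)\in a*(\mu\multimap U)\iff v(a)\ge1\ \text{ and }\ (\alpha,v-a+\mu)\in U.\tag{1}$$

## 5 Cut elimination via a finite syntactic model

We follow the closure construction of Okada [20], in the form used for bunches in [8, 9]. Fix a finite set $\Sigma$ of formulas closed under subformulas and under $\varphi\mapsto\varphi^\circ$. Every finite set of formulas lies in such a set. In this section all bunches and tests are over $\Sigma$, and *provable* means derivable without cut using only formulas of $\Sigma$.

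### 5.1 Closed sets

For a test $t$, let $\langle t\rangle=\{X\mid t[X]\text{ is provable}\}$. We write $\langle\varphi\rangle$ when $t[X]=(X\vdash\varphi)$. A set of bunches is *closed* if it is an intersection of sets $\langle t\rangle$. Let $\mathrm{cl}$ be the associated closure operator, and $\mathcal C$ the lattice of closed sets.

A closed set is closed under the left rules: if it contains the $Z_i$ and the side premise is provable, then it contains $Z$. Moreover, the preimage of a closed set under $X\mapsto\Gamma(X)$ or $X\mapsto X^\circ$ is closed. Extending the bunch operations pointwise to sets, we obtain

$$\mathrm{cl}(P)\cdot\mathrm{cl}(Q)\subseteq\mathrm{cl}(P\cdot Q),\qquad \mathrm{cl}(P);\mathrm{cl}(Q)\subseteq\mathrm{cl}(P;Q),\qquad \mathrm{cl}(P)^\circ\subseteq\mathrm{cl}(P^\circ).\tag{2}$$

Weakening and contraction give $U\cap V=\mathrm{cl}(U;V)$ for closed $U,V$. The top element is $\mathrm{cl}\{\varnothing\}$.

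For ${\Rrightarrow}\psi\in\Sigma$, let $D(Y,\psi)$ be the closed set of those $X$ for which $X\cdot Y\vdash{\Rrightarrow}\psi$ is provable. For a set $U$, let $U^\triangleright=\{X\mid X\searrow Y\text{ for some }Y\in U\}$. Define

$$U*V=\mathrm{cl}(U\cdot V),\qquad U\multimap V=\{X\mid\{X\}\cdot U\subseteq V\},\qquad U\to V=\{X\mid\{X\};U\subseteq V\},$$

$$\Box U=\mathrm{cl}(U^\circ),\qquad \triangleright U=\mathrm{cl}(U^\triangleright),\qquad {\Rrightarrow}U=\bigcap\{D(Y,\psi)\mid U\subseteq D(Y,\psi)\}.$$

**Lemma 5.1.** $\mathcal C$ is a core algebra.

*Proof.* The two implications are intersections of preimages of closed sets, so they are closed. They are the residuals of $*$ and $\cap$ by definition. The monoid laws follow from (2) and $\equiv$. All three modalities are monotone.

*Laws (P).* The left rule for $\Box$ gives $U^\circ\subseteq U$. By (2), the remaining laws reduce to facts about generators. These are $X^{\circ\circ}=X^\circ$, $\varnothing^\circ=\varnothing$, $X^\circ;Y^\circ=(X;Y)^\circ$, $(U\cup V)^\circ=U^\circ\cup V^\circ$, and the left rule for $X^\circ;Y$.

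*Laws (N).* By (2), these follow from the inclusions

$$U\subseteq U^\triangleright,\quad U^\triangleright;V^\triangleright\subseteq(U\cap V)^\triangleright,\quad U^\triangleright\cdot V^\triangleright\subseteq(U*V)^\triangleright,\quad (U^\triangleright)^\circ\subseteq(\Box U)^\triangleright.$$

*Laws (U).* The operation $\Rrightarrow$ is a closure operator by its form. Suppose $U*V\subseteq D(Y,\psi)$ and $Z\in V$. Then $U\subseteq D(Z\cdot Y,\psi)$, so the same holds for ${\Rrightarrow}U$. Hence $({\Rrightarrow}U)*V\subseteq D(Y,\psi)$, as required. ∎

**Lemma 5.2.** $\mathcal C$ is finite.

*Proof.* By Kruskal's theorem [13], finite ordered trees over a finite set of labels are well-quasi-ordered by label-preserving homeomorphic embedding. We apply this to bunches, and to contexts with the hole as an extra label.

A smaller tree is obtained from a larger one by repeatedly replacing a node by one of its children. By weakening, each $\langle t\rangle$ is therefore upward closed under embedding. Similarly, $\langle t\rangle\subseteq\langle t'\rangle$ if $t$ and $t'$ have the same form and succedent, and the context of $t$ embeds in that of $t'$.

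Suppose there were infinitely many sets $\langle t\rangle$. We could then extract a strictly increasing sequence $\langle t_0\rangle\subsetneq\langle t_1\rangle\subsetneq\cdots$. Choose $X_i\in\langle t_{i+1}\rangle\setminus\langle t_i\rangle$. Some $X_i$ embeds in some $X_j$ with $i<j$. Since $X_i\in\langle t_j\rangle$, we get $X_j\in\langle t_j\rangle$, a contradiction. ∎

### 5.2 Okada's property

Interpret each atom $a\in\Sigma$ by $\langle a\rangle$, and write $[\![\varphi]\!]$ for the value of $\varphi$ in $\mathcal C$.

**Lemma 5.3.** For every $\varphi\in\Sigma$, we have $\varphi\in[\![\varphi]\!]\subseteq\langle\varphi\rangle$.

*Proof.* By induction on $\varphi$. Atoms and constants are immediate. For $\wedge$, $\vee$ and $*$, the left rule gives the membership. The right rule puts the generators of $[\![\varphi]\!]$ into the closed set $\langle\varphi\rangle$, which gives the inclusion.

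*Case $\varphi\multimap\psi$.* If $X\in[\![\varphi]\!]$, then $X\vdash\varphi$ is provable. Since $\psi\in[\![\psi]\!]$, the left rule gives $X\cdot(\varphi\multimap\psi)\in[\![\psi]\!]$. Conversely, if $X\in[\![\varphi\multimap\psi]\!]$, then $X\cdot\varphi\in[\![\psi]\!]\subseteq\langle\psi\rangle$, and the right rule applies. The case of $\to$ is the same with the semicolon.

*Case $\Box\varphi$.* We have $\varphi^\circ\in\Box[\![\varphi]\!]$. Either $\varphi^\circ=\Box\varphi$, or $\varphi^\circ=\varphi$ and the left rule gives $\Box\varphi\in\Box[\![\varphi]\!]$. If $X\in[\![\varphi]\!]$, then $X^\circ\in[\![\varphi]\!]\subseteq\langle\varphi\rangle$, and the right rule gives $X^\circ\in\langle\Box\varphi\rangle$.

*Case $\triangleright\varphi$.* Membership follows from $\triangleright\varphi\searrow\varphi$. The rule for $\triangleright$ gives $[\![\varphi]\!]^\triangleright\subseteq\langle\triangleright\varphi\rangle$.

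*Case ${\Rrightarrow}\varphi$.* If $[\![\varphi]\!]\subseteq D(Y,\psi)$, then $\varphi\in D(Y,\psi)$, and the second update rule gives ${\Rrightarrow}\varphi\in D(Y,\psi)$. The first update rule gives $[\![\varphi]\!]\subseteq D(\varnothing,\varphi)=\langle{\Rrightarrow}\varphi\rangle$. ∎

**Theorem 5.4.** A sequent is derivable if and only if it is derivable without cut, if and only if it holds in all finite core algebras. The logic $\mathsf{Core}$ is decidable.

*Proof.* Choose $\Sigma$ to contain the formulas of $X\vdash\chi$. If the sequent holds in the finite algebra $\mathcal C$, then Lemma 5.3 gives $X\in[\![X]\!]\subseteq[\![\chi]\!]\subseteq\langle\chi\rangle$. Together with soundness, this proves the equivalences. To decide a sequent, enumerate derivations and finite countermodels in parallel. ∎

**Corollary 5.5.** The fragment of $\mathsf{Iris}$ without $\triangleright$ is decidable.

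*Proof.* Redefining $\triangleright x=\top$ turns any core algebra into an Iris algebra. So $\mathsf{Iris}$ and $\mathsf{Core}$ have the same theorems without $\triangleright$. ∎

## 6 Extending the logic: Löb induction

A *counter machine* $M$ has counters $1,\dots,k$, an initial state $q_0$, and two final states $\mathit{acc}$ and $\mathit{rej}$. Every other state $q$ carries one instruction:

- an *increment*: add one to counter $i$ and go to $q'$; or
- a *zero test*: if counter $i$ is zero go to $q'$, and otherwise subtract one and go to $q''$.

The machine *accepts* or *rejects* if its run from $q_0$ with zero counters reaches the corresponding final state. Acceptance is $\Sigma^0_1$-complete, and the accepting and rejecting machines are recursively inseparable [17].

In this section we assume that $M$ first tests all its counters, and goes to $\mathit{rej}$ unless they are zero. Thus, if $M$ does not accept, it does not reach $\mathit{acc}$ from $q_0$ with any counter values.

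### 6.1 The encoding

The tokens are $x_0,\dots,x_k$, primed copies $x'_0,\dots,x'_k$, and $r$. The tokens $x_0$ form the pool. The other atoms are $S$, $R$, an atom $G_q$ for each state, and atoms $A_q,B_q$ for each zero test. The set $H_M$ consists of the following inequalities.

*Choosing a budget and starting a run:*

$$(r\multimap S)\le S,\qquad R\le S,\qquad r*(x_0\multimap R)\le R,\qquad G_{q_0}\le R.$$

*An increment of counter $i$ at $q$:*

$$x_0*(x_i\multimap G_{q'})\le G_q.$$

*A zero test of counter $i$ at $q$,* where $j$ ranges over $\{0,\dots,k\}\setminus\{i\}$:

$$x_i*(x_0\multimap G_{q''})\le G_q,\qquad A_q\le G_q,$$

$$x_j*(x'_j\multimap A_q)\le A_q,\qquad B_q\le A_q,$$

$$x'_j*((x_j*r)\multimap B_q)\le B_q,\qquad \triangleright R*G_{q'}\le B_q.$$

*Acceptance,* where $j$ ranges over $\{0,\dots,k\}$:

$$x_j*((r*r)\multimap G_{\mathit{acc}})\le G_{\mathit{acc}},\qquad \triangleright R*\triangleright R\le G_{\mathit{acc}}.$$

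Let $\Phi_M=[H_M]S$. Every occurrence of $*$ in it can be removed by currying, leaving only $\multimap$, $\Box$ and $\triangleright$.

### 6.2 From accepting runs to proofs

**Lemma 6.1.** If $M$ accepts, then $\Phi_M\in\mathsf{Core}+\mathsf{L\ddot ob}$.

*Proof.* By Lemma 4.3, it suffices to show $S=\top$ in a core algebra satisfying (Löb) and $H_M$. We use a hypothesis $a*(\mu\multimap s')\le s$ in the following way: if $u*\mu\le s'$, then $u*a\le s$.

Let $N$ bound the sum of the counters along the run. For counter values $m=(m_1,\dots,m_k)$ on the run, put

$$m_0=N-\sum_{i\ge1}m_i,\qquad \mu(m)=x_0^{m_0}*\cdots*x_k^{m_k}.$$

Let $p=\Box\triangleright(r^N\multimap R)$. Then $p=p*p$, and by (N),

$$p*r^N\le\triangleright(r^N\multimap R)*\triangleright(r^N)\le\triangleright R.\tag{3}$$

We show that $p*\mu(m)\le G_q$ for every configuration $(q,m)$ of the run, by induction from the end.

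At $\mathit{acc}$, (3) gives $p*r^{2N}\le\triangleright R*\triangleright R\le G_{\mathit{acc}}$. We then use the first acceptance hypothesis $N$ times. An increment or a decrement needs one use of its hypothesis. For an increment, note that $m_0\ge1$ by the choice of $N$.

At a zero test with $m_i=0$, we have

$$p*\mu(m)*r^N=(p*r^N)*(p*\mu(m))\le\triangleright R*G_{q'}\le B_q.$$

All $N$ factors of $\mu(m)$ are tokens $x_j$ with $j\ne i$. Let $\mu'(m)$ be their primed version. Then $N$ uses of the loop at $B_q$ give $p*\mu'(m)\le B_q\le A_q$. Another $N$ uses of the loop at $A_q$ give $p*\mu(m)\le A_q\le G_q$. This completes the induction.

In particular $p*x_0^N\le G_{q_0}\le R$, and so $p*r^N\le R$. This says that

$$\Box\triangleright(r^N\multimap R)\le(r^N\multimap R).$$

By (Löb), $r^N\le R\le S$. Finally, $N$ uses of $(r\multimap S)\le S$ give $S=\top$. ∎

### 6.3 The countermodel

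**Lemma 6.2.** If $M$ does not accept, then $\Phi_M$ is not valid in $\mathcal A(\omega+1,2k+3)$.

*Proof.* Interpret the $2k+3$ tokens by the coordinates. For a vector $v$, define

$$|v|=\sum_av(a),\qquad \|v\|=2|v|-v(r),\qquad c(v)=\big(v(x_i)+v(x'_i)\big)_{1\le i\le k}.$$

Thus $\|\cdot\|$ gives weight $1$ to $r$ and weight $2$ to all other tokens. For a zero test $q$ on counter $i$, with $j$ ranging over $\{0,\dots,k\}\setminus\{i\}$, also define

$$b_q(v)=\|v\|+\sum_jv(x'_j),\qquad a_q(v)=b_q(v)+\sum_jv(x_j).$$

Given a linear form $f$ with positive coefficients, a number $\theta>0$ and a state $q$, let $W(f,\theta,q)$ consist of the pairs $(n,v)$ with $n<\omega$ such that

- $f(v)>\theta n$, or
- $f(v)=\theta n$ and $M$ reaches $\mathit{acc}$ from $(q,c(v))$.

Increasing $v$ or decreasing $n$ makes the inequality strict. So this set belongs to the algebra. Put

$$G_q=W(\|\cdot\|,2,q),\qquad A_q=W(a_q,3,q'),\qquad B_q=W(b_q,3,q'),$$

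$$R=\{(n,v)\mid n<\omega,\ |v|>n\},\qquad S=\{(n,v)\mid n<\omega\}.$$

Then $\triangleright R=\{(n,v)\mid n<\omega,\ |v|\ge n\}$. Since $S\ne\top$, it remains to verify $H_M$.

At index $\omega$, the sets $S,R,\triangleright R,G_q,A_q,B_q$ are all empty. Hence so is the left side of every hypothesis. Fix a finite index $n$. We use (1) throughout.

*Starting.* The hypotheses with right side $S$ are trivial. Exchanging $r$ for $x_0$ preserves $|v|$. If $(n,v)\in G_{q_0}$, then $\|v\|>2n$, because $M$ never reaches $\mathit{acc}$ from $q_0$. Hence $|v|>n$.

*Increments and decrements.* The exchange of tokens preserves $\|v\|$. It changes $c(v)$ exactly as the instruction at $q$ does.

*The loops of a zero test.* Exchanging $x_j$ for $x'_j$ preserves $a_q$ and $c$. Exchanging $x'_j$ for $x_j+r$ preserves $b_q$ and $c$. Also $B_q\subseteq A_q$, because $b_q\le a_q$.

*Leaving a zero test.* Suppose $v=u+w$ with $|u|\ge n$ and $(n,w)\in G_{q'}$. Then

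$$b_q(v)\ge\|u\|+\|w\|\ge n+2n.$$

If equality holds, then $\|u\|=|u|$, so $u$ consists only of tokens $r$ and $c(v)=c(w)$. Moreover $\|w\|=2n$, so $M$ reaches $\mathit{acc}$ from $(q',c(v))$. In either case $(n,v)\in B_q$.

*Entering a zero test.* Suppose $(n,v)\in A_q$. If $\|v\|>2n$, then $(n,v)\in G_q$. Otherwise let $\sigma$ count the tokens $x_j,x'_j$ in $v$ with $j\ne i$. Then $2\sigma\le\|v\|\le2n$, and

$$3n\le a_q(v)=\|v\|+\sigma\le3n.$$

Thus $\|v\|=2n=2\sigma$, which forces $c(v)_i=0$. Since $a_q(v)=3n$, the machine reaches $\mathit{acc}$ from $(q',c(v))$, and hence from $(q,c(v))$. So $(n,v)\in G_q$.

*Acceptance.* Here $(n,v)\in G_{\mathit{acc}}$ just means $\|v\|\ge2n$. Exchanging $x_j$ for two tokens $r$ preserves $\|v\|$. An element of $\triangleright R*\triangleright R$ has $\|v\|\ge|v|\ge2n$. ∎

**Theorem 6.3.** Let $\mathsf L$ be any set of formulas that contains $\mathsf{Core}+\mathsf{L\ddot ob}$ and whose members are valid in every $\mathcal A(\omega+1,d)$. Then the $\{\multimap,\Box,\triangleright\}$-fragment of $\mathsf L$ is $\Sigma^0_1$-hard.

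*Proof.* By Lemmas 6.1 and 6.2, $\Phi_M\in\mathsf L$ if and only if $M$ accepts. ∎

By Lemma 4.4, this applies to every logic between $\mathsf{Core}+\mathsf{L\ddot ob}$ and $\mathsf{Iris}$. It proves item 1 of the main theorem.

### 6.4 Branching vector addition systems

The reduction has a consequence outside logic. A *branching vector addition system* has finitely many states and two kinds of rules. A unary rule takes a configuration $(s,v)$ to $(s',v+\delta)$, provided $v+\delta\in\mathbb N^d$. A binary rule takes $(s,u+w)$ to the two children $(s',u)$ and $(s'',w)$.

A *run* is an infinite tree in which every node is expanded by a rule. It is *accepting* if every branch visits a designated state $F$ infinitely often.

**Corollary 6.4.** It is undecidable whether a branching vector addition system has an accepting run from a given configuration.

*Proof.* Read each inequality of $H_M$ as a rule leading from its right side to its left side. Treat $\triangleright R$ as the state $F$, whose only rule leads to $R$ with the same vector. Start from $(S,0)$.

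If $M$ accepts, the proof of Lemma 6.1 describes a finite tree with root $(R,r^N)$ and all leaves $(F,r^N)$. Pumping $N$ tokens and then repeating this tree gives an accepting run.

Suppose that $M$ does not accept but an accepting run exists. Use the valuation of Lemma 6.2. We claim that $(\alpha,v)\in s$ for every node $(s,v)$ and every index $\alpha$, by induction on $\alpha$. For nodes in state $F$, this follows from the claim at smaller indices. For other nodes, use $H_M$ and an inner induction on the well-founded part of the tree leading to the next occurrences of $F$. At the root we obtain $(\omega,0)\in S$, which is false. ∎

## 7 Extending the logic: distribution laws

The formula $\Phi_M$ was refuted at a transfinite index. For the standard models we use a different reduction, in which a guarded equation turns the step index into a number of tokens.

For each counter $i$, take atoms $x_i,z_i,y_i,o_i$. For each state $q$, take an atom $G_q$. Let $K_M$ consist of

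$$y_i=z_i*\triangleright y_i,\qquad \triangleright z_i\le z_i\vee\triangleright\bot,\qquad x_i*\triangleright o_i\le o_i,\qquad o_i\le G_q,\qquad \top\le G_{\mathit{acc}},$$

for all $i$ and $q$, together with:

- $z_i*(x_i\multimap G_{q'})\le G_q$ for an increment of counter $i$ at $q$;
- $x_i*(z_i\multimap G_{q''})\le G_q$ and $y_i\wedge G_{q'}\le G_q$ for a zero test of counter $i$ at $q$.

The equation counts as two inequalities. Put $\gamma_M=(y_1*\cdots*y_k)\multimap G_{q_0}$.

**Lemma 7.1.** The following hold in core algebras satisfying (Dist) and $K_M$.

1. If $M$ accepts, then $\gamma_M=\top$.
2. If some counter is unbounded along the run, then $\triangleright^n\bot\le\gamma_M$ for all $n$.

*Proof.* Induction on $n$, using (N) and (Dist), gives

$$\triangleright^ny_i\le\triangleright^nz_i*\triangleright^{n+1}y_i,\qquad \triangleright^nz_i\le z_i\vee\triangleright^n\bot,$$

$$z_i*\triangleright^{n+1}y_i\le\triangleright^ny_i,\qquad x_i^n*\triangleright^n\bot\le o_i.\tag{4}$$

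Represent counter values $m$ by $C(m)=\prod_i\big(x_i^{m_i}*\triangleright^{m_i}y_i\big)$. Suppose $(q,m)$ steps to $(\tilde q,\tilde m)$. We claim that, for every element $u$,

$$u*C(\tilde m)\le G_{\tilde q}\quad\text{implies}\quad u*C(m)\le G_q.$$

For an increment from the value $n$, the inequalities above give

$$x_i^n*\triangleright^ny_i\le o_i\vee\big(z_i*x_i^n*\triangleright^{n+1}y_i\big).$$

The first disjunct is handled by $o_i\le G_q$, and the second by the increment hypothesis. For a decrement, use its hypothesis and the first inequality of (4). For a zero test with $m_i=0$, we have $C(m)\le y_i$. This proves the claim.

For (1), take $u=\top$ and work backwards from the accepting configuration. For (2), take $u=\triangleright^n\bot$ and work backwards from a configuration with some $m_i=n$. There $u*C(m)\le o_i\le G_q$ by (4). ∎

**Lemma 7.2.** If $M$ rejects, some valuation in $\mathcal A(\omega,2k)$ satisfies $K_M$ and has $\gamma_M\ne\top$.

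*Proof.* Let $N$ bound all counters along the run. Interpret $x_i,z_i$ as tokens, and put

$$y_i=\{(n,v)\mid v(z_i)>n\},\qquad o_i=\{(n,v)\mid v(x_i)>n\}.$$

These satisfy the hypotheses that do not mention any $G_q$. Let $(n,v)\notin G_q$ exactly when $n\ge N$ and some configuration $(q,m)$ of the run satisfies

$$v(x_i)\le m_i\quad\text{and}\quad v(z_i)\le N+1-m_i\qquad\text{for all }i.$$

This defines elements of the algebra, and $G_{\mathit{acc}}=\top$. Suppose that $(n,v)\notin G_q$, with witness $(q,m)$. We show that $(n,v)$ lies in no left side of a hypothesis for $G_q$.

It is not in $o_i$, since $v(x_i)\le N\le n$. For an increment, the next configuration witnesses $(n,v-z_i+x_i)\notin G_{q'}$ whenever $v(z_i)\ge1$.

For a zero test, $v(x_i)\ge1$ implies $m_i\ge1$, so the next configuration witnesses $(n,v-x_i+z_i)\notin G_{q''}$. If instead $(n,v)\in y_i$, then $v(z_i)\ge N+1$, so $m_i=0$ and $(n,v)\notin G_{q'}$.

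Finally, at index $N$, the vector with $N+1$ copies of each $z_i$ and no other tokens lies in $y_1*\cdots*y_k$ but not in $G_{q_0}$. ∎

Call an Iris algebra *finitely indexed* if $\top$ is the least upper bound of the elements $\triangleright^n\bot$. Every standard model of Iris has this property, because $\triangleright^{n+1}\bot$ holds at index $n$.

**Theorem 7.3.**

1. Let $\mathsf L$ be any set of formulas that contains $\mathsf{Core}+\mathsf{Dist}$ and whose members are valid in every $\mathcal A(\omega,d)$. Then $\mathsf L$ is undecidable, already on formulas whose only modality is $\triangleright$.
2. For any class of finitely indexed Iris algebras containing every $\mathcal A(\omega,d)$, the set of valid formulas is $\Pi^0_1$-hard. In particular, it is not recursively enumerable.

*Proof.* (1) We replace Lemma 4.3 by a construction that avoids $\Box$. Let $\eta$ be the conjunction of the formulas $\lambda\multimap\rho$ for $\lambda\le\rho$ in $K_M$. Write $\gamma=\gamma_M$, and put

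$$\Psi_M=\big((\eta\multimap\gamma)\to\gamma\big)\to\gamma.$$

If $M$ rejects, the valuation of Lemma 7.2 has $\eta=\top$, so $\Psi_M=\gamma\ne\top$.

Suppose that $M$ accepts, and take any valuation in a core algebra satisfying (Dist). Identify $x$ and $y$ when $\eta^\ell*x\le y$ and $\eta^\ell*y\le x$ for some $\ell$. This is a congruence for $\wedge,\vee,*,\multimap,\triangleright$. For $\triangleright$, use $\eta^\ell*\triangleright x\le\triangleright(\eta^\ell*x)$.

The quotient satisfies $K_M$, and the proof of Lemma 7.1 uses only these operations and the constants. Hence $\eta^\ell\le\gamma$ for some $\ell$.

Let $e=(\eta\multimap\gamma)\to\gamma$. If $e*\eta^{j+1}\le\gamma$, then $e*\eta^j\le e\wedge(\eta\multimap\gamma)\le\gamma$. Descending from $j=\ell$ gives $e\le\gamma$, that is, $\Psi_M=\top$.

A decision procedure for $\mathsf L$ would thus separate the accepting machines from the rejecting ones, which is impossible.

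(2) Given a machine $M_0$, let $M$ simulate it, increment an extra counter at every step, and reject if $M_0$ halts. If $M_0$ halts, then $[K_M]\gamma_M$ is not valid, by Lemma 7.2. Otherwise Lemmas 7.1 and 4.3 give $\triangleright^n\bot\le[K_M]\gamma_M$ for all $n$. The formula is then valid in every finitely indexed Iris algebra. ∎

This proves item 2 of the main theorem. Item 3 is Theorem 5.4. Item 4 follows from Corollary 5.5 and Theorem 7.3(1).

## 8 Related work

**Decision problems for bunched logics.** The closest result is the undecidability of BI [10]. It is proved by tiling, with a second reduction from counter machines. Boolean BI and classical separation logic were shown undecidable earlier [5, 14]. Writing machine instructions as implications between goal formulas comes from that line of work and from linear logic. Those reductions do not survive weakening, since affine BI is decidable by the finite embeddability theorem of Galatos and Jipsen [9].

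**Semantic cut elimination.** Section 5 uses Okada's method [20], as developed for BI in [9] and by Frumin [8]. The finiteness argument of Lemma 5.2 is that of Blok and van Alten [4], which was applied to bunches in [9]. What we add is the treatment of the three modalities. In particular, tests that act under $\Box$ supply the calculus for persistence [3] whose absence was noted in [8], in the affine setting.

**Lossy computation.** Recurrence is undecidable for lossy channel systems [1] and lossy counter machines [16], by arguments in which a finite budget can decrease only finitely often. We borrow that idea. Those models have an ordered channel or a zero test as a primitive, and neither is available in our logic.

Doubling a counter before splitting it was used by Lazić and Schmitz [15] for their non-elementary lower bound for affine logic and branching vector addition systems. Our zero test combines these two ideas. The splitting matters: without it, even single-sided parity games on vector addition systems are decidable [2].

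**Later and fixed points.** Intuitionistic logics with later have terminating cut-free calculi [6, 21]. Linear logic with least and greatest fixed points is undecidable [7], but it has no weakening. Our first reduction needs neither fixed-point connectives nor additives.

## 9 Conclusion and future work

Among the three modalities considered here, later is the one that makes the propositional base logic of Iris undecidable. Löb induction suffices for this, and so do the two distribution laws. The standard models admit no complete effective axiomatization. The core logic, and hence the later-free fragment, has a cut-free calculus and a decision procedure.

Several questions remain. We have not determined what happens when $\mathsf{Core}$ is extended by just one of the distribution laws, or by the last two laws in the definition of Iris algebras. The calculus of Section 3 does not cover the plainness modality. Finally, Lemma 6.1 uses the induction hypothesis twice across a separating conjunction, and we do not know whether Löb induction without persistence and without distribution is decidable.
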